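# On the dynamical generation of the Maxwell term at finite N.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice $CP^{N-1}$ model, which has no Maxwell term, is studied without expanding in $1/N$. Fix any coupling in its large $N$ massive phase and take $N$ large but finite. In $d\ge4$ dimensions we prove that the two-point function of the field strength equals the one-loop induced propagator up to an error $o(1/N)$ which is uniform in the momentum. The model is therefore in a Coulomb phase, with unbroken $SU(N)$ and a massless composite photon. The large $N$ and infrared limits commute for its coupling. The same estimate holds in $d=2$. In $d=3$ it holds except for the monopole-sourced components at small momenta.

## 1. Introduction

A gauge field which enters a Lagrangian only through covariant derivatives may still propagate, because charged matter can supply its kinetic term. The classic example is the $CP^{N-1}$ model [2]. Rabinovici and Smolkin [1] related this effect to scale invariance. In a series of large $N$ models they found a Maxwell term whenever the charged matter has a mass scale, explicit or dynamical, and only a non-local term when scale invariance is exact.

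Their large $N$ results hold at leading order in $1/N$, and they stress that the infrared limit need not commute with this expansion. A compact gauge field makes the issue acute. Monopoles have an action of order $N$ and are missed at every order, yet in three dimensions they remove the photon [3]. In four dimensions, [1] regards the absence of the Maxwell term as a strong coupling limit and expects confinement.

The lattice model has been solved at $N=\infty$ [4], and $1/N$ corrections are known in $d=2$ [5]. Harlow [6] argued from the saddle point that a Coulomb phase exists in $d\ge4$. In $d=3$, simulations for $N\le100$ have led to doubts about the saddle point itself [7]. On the rigorous side, a Coulomb phase is known for the pure gauge theory with a large bare Maxwell term [8], and Wilson loops have been studied with a Higgs field added to such a term [9]. Kupiainen [10] controlled the $1/N$ expansion of the ungauged $O(N)$ model. We know of no earlier proof that the $CP^{N-1}$ photon exists at finite $N$.

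We give such a proof and determine the photon's coupling. The infinite volume limit is taken first, and the momentum can then be sent to zero at fixed $N$. The result covers the whole massive phase, including masses arbitrarily small in lattice units.

Section 2 defines the model and states the result. Section 3 controls the saddle point, adapting the method of [10, 11]. Section 4 bounds the propagator from below, which excludes a Higgs mass. Section 5 bounds it from above, which excludes screening by monopoles. Section 6 discusses the approach to the scale invariant point. Auxiliary calculations are collected in three appendices.

## 2. The lattice $CP^{N-1}$ model.

### 2.1 The gap equation and the one-loop propagator.

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L$ even. Sites carry vectors $z_x\in\mathbb C^N$ with $|z_x|^2=N$, and links carry angles $A_{xy}=-A_{yx}$. With normalized uniform measures,

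$$Z(A)=\int dz\,e^{\sum_{\langle xy\rangle}h_{xy}},\qquad h_{xy}=2\kappa\,{\rm Re}\,(e^{iA_{xy}}z_x^\dagger z_y),\qquad Z=\int dA\,Z(A).$$

There is no plaquette term. Integrating out $A$ gives a nearest neighbour spin model with link weight $I_0(2\kappa|z_x^\dagger z_y|)$. We write $H_A$ for the hopping matrix with entries $e^{iA_{xy}}$.

Put $\int_q=\int_{[-\pi,\pi]^d}d^dq/(2\pi)^d$ and $\hat q^2=\sum_\mu(2-2\cos q_\mu)$. For $0<\kappa<\kappa_c=\int_q\hat q^{-2}$ the gap equation has a solution $m>0$:

$$\kappa=\int_q\frac1{m^2+\hat q^2},\qquad \lambda\equiv\kappa(2d+m^2).\tag{2.1}$$

A loop $\gamma$ is a closed oriented walk modulo cyclic shifts. It has length $|\gamma|$, reversal $\bar\gamma$, and $k_x(\gamma)$ visits to $x$. Let $c_\gamma$ be $\kappa^{|\gamma|}$ divided by the order of its cyclic symmetry, and let $\bar c_\gamma=c_\gamma\lambda^{-|\gamma|}$. For a plaquette $\bar c_\gamma=c_\square\equiv(\kappa/\lambda)^4$. Writing $\theta(\gamma)$ for the sum of $A$ along $\gamma$, we have

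$$\det(1-\kappa H_A/\lambda)^{-1}=\exp\sum_\gamma\bar c_\gamma e^{i\theta(\gamma)},\qquad \sum_\gamma k_x(\gamma)\bar c_\gamma=\lambda-1 .\tag{2.2}$$

The second identity is (2.1), and holds as $L\to\infty$.

We use lattice forms with the operators $d$, $d^*$, $\Delta=dd^*+d^*d$ and the $\ell^2$ norm $|\cdot|$. The quadratic one-loop action of a 1-form $g$ is $\frac N2S(g)$, where $S(g)=\sum_\gamma\bar c_\gamma\,g(\gamma)^2$.

Choose integer surfaces $\sigma_\gamma=-\sigma_{\bar\gamma}$ spanning the loops, covariantly under translations, with area at most $|\gamma|^2$ and lying within distance $|\gamma|$ of $\gamma$. A plaquette spans itself. Then

$$S(g)=(dg,\mathcal S\,dg),\qquad \mathcal S=\sum_\gamma\bar c_\gamma\,\sigma_\gamma\otimes\sigma_\gamma\ \ge\ 2c_\square .$$

The operator $\mathcal S$ has an exponentially decaying kernel. Its Fourier transform is $\Pi\cdot1+O(k)$, where (Appendix A)

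$$\Pi=\frac13\int_q\frac{\cos q_1\cos q_2}{(m^2+\hat q^2)^2}.\tag{2.3}$$

The one-loop variance of $(b,dA)$ is $Q(b)/N$, with

$$Q(b)=\sup_g\,[\,2(b,dg)-S(g)\,],$$

the supremum being over finitely supported $g$.

### 2.2 The result.

Let $\theta_p\in(-\pi,\pi]$ be the plaquette angle, and put $B(b)=\sum_pb_p\sin\theta_p$.

**Theorem.** *Let $d\ge2$, $0<\kappa<\kappa_c$ and $\epsilon>0$. There is an $N_0$ such that for all $N\ge N_0$, in every limit state $L\to\infty$, and for every finitely supported real 2-form $b$,*

$$\big|N\langle B(b)^2\rangle-Q(b)\big|\le\begin{cases}\epsilon\,|b|^2, & d=2\text{ or }d\ge4,\\ \epsilon\,\big(|b|^2+|\Delta^{-1}db|^2\big), & d=3.\end{cases}\tag{2.4}$$

*Moreover, the $SU(N)$ adjoint two-point function $\langle\bar z^1_xz^2_x\,\bar z^2_yz^1_y\rangle$ decays exponentially.*

The threshold $N_0$ does not depend on $b$. For $d\ge4$ the spectral density of the field strength therefore obeys, at almost every $k$,

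$$N\,\langle\sin\theta_{12}\,\sin\theta_{12}\rangle(k)=\frac1\Pi\,\frac{k_1^2+k_2^2}{k^2}+O(k)+r(k),\qquad |r(k)|\le\epsilon .\tag{2.5}$$

This is the Maxwell propagator with $1/e^2=N\Pi$. If $\epsilon<1/2\Pi$, the density has no limit at $k=0$. The plaquette correlation is then not absolutely summable, and the photon is massless at finite $N$.

**Conventions.** Below we fix the test forms, let $L\to\infty$, and then let $N\to\infty$. The symbol $o(1)$ refers to this order and is uniform in the test forms. The positive constants $C,c$ do not depend on $N$, $L$ or the test forms.

## 3. The saddle point at finite $N$.

### 3.1 The free energy.

Let $f_N(\kappa)=(N|\Lambda|)^{-1}\log Z$ and

$$f(\kappa)=\inf_{\lambda'>2d\kappa}\Big[\lambda'-1-\int_q\log\big(\lambda'-2\kappa{\textstyle\sum_\mu}\cos q_\mu\big)\Big].$$

The infimum is attained at $\lambda$, and $\kappa f'(\kappa)=\lambda-1$.

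**Lemma 1.** *On $[0,\kappa_c)$, $f_N\to f$ and $f_N'\to f'$. Uniformly in $A$,*

$$Z(A)\le Z\exp\Big[-2Nc_\square\sum_p(1-\cos\theta_p)+o(N)|\Lambda|\Big].\tag{3.1}$$

*Proof.* Let $Z(A;\rho)$ be the partition function with $|z_x|^2=N\rho_x$. It is even and convex in each $\sqrt{\rho_x}$, and hence increasing in $\rho_x$. Average it over independent Gaussian components of variance $1/\lambda$, and keep only the event that all $\rho_x\ge1$. By Cramér's theorem this event has probability $e^{-N(\lambda-1-\log\lambda+o(1))}$ per site. Thus

$$Z(A)\le e^{N|\Lambda|(\lambda-1-\log\lambda+o(1))}\det(1-\kappa H_A/\lambda)^{-N}.$$

With (2.2) this gives $f_N\le f+o(1)$. It also gives (3.1) once the reverse bound is known.

For the reverse bound use the Gibbs variational principle. Take the $A_{xy}$ independent and uniform in $[-\delta,\delta]$. Take $z_x=\sqrt N\phi_x/|\phi_x|$, where $\phi$ consists of $N$ Gaussian fields of covariance $(\lambda-\kappa H_0)^{-1}$.

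The relative entropy of $z$ is at most that of $\phi$ with respect to unit Gaussians. By (2.1) the latter is $N|\Lambda|[\int_q\log(\lambda-2\kappa\sum\cos q_\mu)+o(1)]$. The links cost only $O(|\Lambda|)$. By the law of large numbers, $\sum h_{xy}$ has mean $N|\Lambda|[(\lambda-1)\delta^{-1}\sin\delta+o(1)]$. Now let $\delta\to0$.

Since the $f_N$ are convex, the convergence is locally uniform and the derivatives converge. ∎

The kernel $I_0(2\kappa|z^\dagger z'|)$ is positive definite. The chessboard estimate [12] therefore bounds a partition function with varying single-site measures by the geometric mean of the homogeneous ones:

$$\frac1Z\int dA\,Z(A;\rho)\le\exp\Big(N\sum_x\big[f_N(\kappa\rho_x)-f_N(\kappa)\big]\Big).\tag{3.2}$$

### 3.2 The loop gas.

Expand the exponential in $Z(A)$. A term of degree $2v$ in $z_x$ has a spherical average equal to its unit Gaussian average times $w(v)=N^v(N-1)!/(N+v-1)!$. Hence

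$$Z(A)=\sum_\nu\prod_\gamma\frac{(Nc_\gamma e^{i\theta(\gamma)})^{\nu_\gamma}}{\nu_\gamma!}\prod_xw(v_x),\qquad v_x=\sum_\gamma k_x(\gamma)\nu_\gamma .\tag{3.3}$$

The integral over $A$ imposes $\sum\nu_\gamma\gamma=0$ as a 1-chain, and leaves positive weights. We denote expectations in this loop gas by $\mathbb E$, and keep $\langle\cdot\rangle$ for the original variables.

Let $Z_k(A)$ be (3.3) with $w(v_x+k_x)$ in place of $w(v_x)$.

**Lemma 2.** *Fix $\lambda_*\in(2d\kappa,\lambda)$. For large $N$ and all integers $k_x\ge0$, we have $Z_k(A)\ge0$ and $\int dA\,Z_k(A)\le\lambda_*^{-\sum k_x}Z$.*

*Proof.* For $k\ge1$,

$$\frac{w(v+k)}{w(v)}=\frac{N^k}{(k-1)!}\int_0^1\rho^{v}\,\rho^{N-1}(1-\rho)^{k-1}d\rho .$$

So $Z_k(A)$ is a positive mixture of the $Z(A;\rho)$. By (3.2) it suffices to show that

$$\rho^{N-1}e^{N[f_N(\kappa\rho)-f_N(\kappa)]}\le e^{-N\lambda_*(1-\rho)},\qquad 0<\rho\le1.$$

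Rescaling $\lambda'$ exhibits $\log\rho+f(\kappa\rho)$ as an infimum of affine functions of $\rho$. It is therefore concave, and its slope at $\rho=1$ is $\lambda$. On compact subsets of $(0,1)$ the inequality follows from this and Lemma 1. Near $\rho=1$ it follows from the convexity of $f_N$ and the convergence of $f_N'$. Near $\rho=0$ the factor $\rho^{N-1}$ suffices, since $f_N$ is increasing. ∎

Put $c^*_\gamma=c_\gamma\lambda_*^{-|\gamma|}$, and let $(\nu)_a$ denote a falling factorial. Remove $a_\gamma$ loops of each kind from (3.3), and bound their phases by one. Lemma 2 gives $\mathbb E\prod(\nu_\gamma)_{a_\gamma}\le\prod(Nc^*_\gamma)^{a_\gamma}$, and therefore

$$\mathbb E\,e^{\sum u_\gamma\nu_\gamma}\le\exp\Big(N\sum c^*_\gamma(e^{u_\gamma}-1)\Big),\qquad u_\gamma\ge0.\tag{3.4}$$

In particular all moments of $v_x/N$ are bounded.

The same argument applies to other insertions. The adjoint two-point function adds two open walks between $x\neq y$. It is thus bounded by $[(\lambda_*-\kappa H_0)^{-1}_{xy}]^2$, which proves the last assertion of the theorem.

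Inserting $\exp(u\sum_{x\in X}|z_x^1|^2)$ adds loops of flavour 1 which may take steps of weight $u$ at a site of $X$ without moving. For $0<u<\lambda_*-2d\kappa$ this gives

$$\big\langle e^{u\sum_{x\in X}|z^1_x|^2}\big\rangle\le\frac{\det(\lambda_*-\kappa H_0)}{\det(\lambda_*-\kappa H_0-u1_X)}\le C^{|X|}.\tag{3.5}$$

### 3.3 Large fluctuations.

Call a family of events, indexed by sites or plaquettes, *rare* if for large $N$ any $j$ distinct members occur together with probability at most $e^{-cNj}$. Finite unions of translates of rare families are rare.

**Lemma 3.** *For every $\varepsilon>0$ the following families are rare:*

1. $|\theta_p|>\varepsilon$;
2. $|z^1_x|^2\ge\varepsilon N$;
3. $\sum_{y\sim x}h_{xy}\le2N(\lambda-1-\varepsilon)$;
4. $|v_x-N(\lambda-1)|>\varepsilon N$;
5. $|\nu_\gamma-N\bar c_\gamma|>\varepsilon N$, *for the translates of a given loop.*

*Proof.* For (1), apply the chessboard estimate for reflections in planes of sites to the event that a unit cell contains such a plaquette. By (3.1), the event that every cell does so has probability at most $e^{-cN|\Lambda|}$. Item (2) follows from (3.5).

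The left side of (3.2) equals $\mathbb E\prod\rho_x^{v_x}$. Choosing $\rho_x=1\pm\delta$ on a set $X$ and using Chebyshev's inequality gives (4). If $X$ lies in one sublattice and $\rho_x=(1-\delta)^2$ on $X$, the left side is also $\langle\exp(-\delta\sum_{x\in X}\sum_yh_{xy})\rangle$. This gives (3).

For (5), let $0\le\alpha_x(\gamma)\le k_x(\gamma)$. Insert $u_\gamma=\delta\sum_{x\in X}\alpha_x(\gamma)\le\delta|\gamma|$ in (3.4), and use $e^u-1\le ue^{u}$. For small $\delta$ and $\lambda_*$ close to $\lambda$, the events

$$\sum_\gamma\alpha_x(\gamma)\nu_\gamma\ge N\Big(\sum_\gamma\alpha_x(\gamma)\bar c_\gamma+\varepsilon\Big)$$

are then rare. Supporting $\alpha_x$ on a single loop gives the upper tail in (5). Taking $\alpha_x=k_x$ on all the other loops, and using (4) and (2.2), gives the lower tail. ∎

## 4. The absence of a Higgs mass.

In this section we show that

$$N\langle B(b)^2\rangle\ge(1-o(1))\,Q(b).\tag{4.1}$$

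The point is that shifting $A$ by $g$ has a cost controlled by $|dg|^2$, with no term in $|g|^2$.

### 4.1 Reduction to a plane rotor model.

Write $z^a_x=r^a_xe^{i\varphi^a_x}$. At fixed $A$ and $r$ the flavours are independent rotor models, with

$$Z_{\rm rot}(A;r)=\int d\varphi\,\exp\sum_{\langle xy\rangle}2\kappa r_xr_y\cos(\varphi_y-\varphi_x+A_{xy}).$$

Define the stiffness $T(g;r)=-\partial_t^2\log Z_{\rm rot}(tg;r)|_{t=0}$, and let $\partial_g$ be the derivative in $A$ along $g$. Appendix B proves three facts.

- **(R1)** $-\partial_g^2\log Z_{\rm rot}(A;r)\le T(g;r)$ for all $A$.
- **(R2)** $Z_{\rm rot}(A;r)/Z_{\rm rot}(0;r)$ decreases in each $r_x$. Hence $T$ increases in each $r_x$.
- **(R3)** $\log Z_{\rm rot}(0;r)$ has non-negative mixed second derivatives in $r$.

Let $Y=\sum_a\partial_g\log Z_{\rm rot}(A;r^a)$. Integration by parts in $A$ and (R1) give

$$\langle B(b)Y\rangle=-\langle\cos\theta_p\rangle(b,dg),\qquad \langle Y^2\rangle\le N\langle T(g;r^1)\rangle .$$

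From $\langle(NB(b)+Y)^2\rangle\ge0$ we obtain

$$N\langle B(b)^2\rangle\ge2\langle\cos\theta_p\rangle(b,dg)-\langle T(g;r^1)\rangle.$$

By Lemma 3, $\langle\cos\theta_p\rangle\to1$. Since $S(g)\ge2c_\square|dg|^2$, the bound (4.1) follows from

$$\langle T(g;r^1)\rangle\le S(g)+o(1)|dg|^2 .\tag{4.2}$$

### 4.2 The stiffness of one flavour.

Fix $\lambda_*<\lambda$ and write $r=r^1$. Let $\hat z_x$ be the unit vector along $(z^2_x,\dots,z^N_x)$, and put $\hat h_{xy}=2\kappa\,{\rm Re}(e^{iA_{xy}}\hat z_x^\dagger\hat z_y)$.

Let $D_1=\{x:r_x^2\ge\varepsilon N\}$. Let $D$ consist of $D_1$, its neighbours, and the sites where $\sum_y\hat h_{xy}<2(\lambda-1)-C_1\varepsilon$. On links which avoid $D_1$ we have $|h_{xy}/N-\hat h_{xy}|\le C\varepsilon$. So for a suitable $C_1(d,\kappa)$, items (2) and (3) of Lemma 3 show that the events $x\in D$ are rare.

Condition on $A$, $\hat z$, $D_1$ and $r|_D$. The remaining $r_x^2$ have a density proportional to $Z_{\rm rot}(A;r)\mathcal W(r)$ on $r_x^2<\varepsilon N$, where

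$$\mathcal W=\prod_x(N-r_x^2)^{N-2}\exp\sum_{\langle xy\rangle}\hat h_{xy}\sqrt{(N-r_x^2)(N-r_y^2)} .$$

For $x\notin D$ we have $-\partial\log\mathcal W/\partial r_x^2\ge\lambda-C\varepsilon-2/N$. This exceeds $\lambda_*$ if $\varepsilon$ is small and $N$ is large.

By (R2), the conditional density is therefore a decreasing function times the comparison density $Z_{\rm rot}(0;r)\exp(-\lambda_*\sum_{x\notin D}r_x^2)$. By (R3) the comparison density obeys the FKG inequality [14], so increasing and decreasing functions are negatively correlated in it. Since $T$ is increasing, its conditional mean is at most its mean in the comparison model.

The comparison model is an ungauged Gaussian field off $D$, coupled to rotors of length at most $\sqrt N$ on $D$. The mean of $T$ is $-\partial_t^2\log$ of its partition function twisted by $tg$. Integrating out the Gaussian field, this partition function is proportional to

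$$\exp\Big(\sum_{\gamma\cap D=\emptyset}c^*_\gamma\cos tg(\gamma)\Big)\int d\varphi_D\,\exp\sum_{\alpha:x\to y}J_\alpha e^{i(\varphi_y-\varphi_x+tg(\alpha))}.$$

Here $\alpha$ runs over walks from $D$ to $D$ with interior outside $D$, and $J_\alpha\le N\lambda_*(\kappa/\lambda_*)^{|\alpha|}$. The first factor contributes at most $S(g)+C(\lambda-\lambda_*)|dg|^2$.

Expanding the second factor gives a random collection of walks, with equal numbers entering and leaving each site of $D$. Its factorial moments are at most the corresponding products of the $J_\alpha$. Group the walks into components $K$ joined at endpoints. Each component can be reversed without changing the weight, so the second factor contributes the mean of $\sum_Kg(K)^2$.

Let $\ell_x$ be the total length of the component through $x$, with $\ell_x=0$ if there is none. If this component has an endpoint at distance at least $n$ from $x$, it contains a chain of $j$ walks through $j+1$ distinct sites of $D$ which covers that distance. The probability that $x\in D$ and such a chain exists is at most

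$$\sum_{j\ge0}e^{-cN(j+1)}(CN)^je^{-cn}\le Ce^{-cN-cn}.$$

The total length of all walks starting within distance $n$ of $x$ has $q$-th moment at most $C_q(N(n+1)^d)^q$. By the Cauchy–Schwarz inequality, summed over $n$, the $q$-th moment of $\ell_x$ is at most $C_qN^qe^{-cN/2}$.

Each $K$ can be traversed as a single closed walk. If $\ell_x<L$, Stokes' theorem gives

$$g(K)^2\le\ell_x^4\sum_{{\rm dist}(p,x)\le C\ell_x}(dg)_p^2 .$$

For fixed $g$, the moment bounds show that longer components do not contribute as $L\to\infty$. Summing over $x$, and using the moment $q=d+4$, we find that the second factor contributes $o(1)|dg|^2$. Letting $\lambda_*\to\lambda$ proves (4.2), and with it (4.1).

## 5. Dynamical generation of the Maxwell term.

The upper bound rests on the positivity of both the original measure and the loop gas. The variances in the two descriptions add up to a contact term. A lower bound in the loop gas is therefore an upper bound on the photon propagator. An identity of this type for spin models and height functions appears in [16].

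### 5.1 A duality identity.

For a finite collection of loops $a=(a_\gamma)$, put $\theta(a)=\sum a_\gamma\theta(\gamma)$ and $k_x(a)=\sum a_\gamma k_x(\gamma)$. Absorbing these loops into $\nu$ in (3.3) gives $\langle e^{i\theta(a)}\rangle=\mathbb E\,W_a$, where

$$W_a=R_a\prod_\gamma\frac{(\nu_\gamma)_{a_\gamma}}{(Nc_\gamma)^{a_\gamma}},\qquad R_a=\prod_x\frac{(N+v_x-1)_{k_x(a)}}{N^{k_x(a)}} .$$

Let $\Psi_a=\frac12(W_a-W_{\bar a})$. If $a$ and $a'$ share no site, then $W_{a+a'}=W_aW_{a'}$. Consequently

$$\Gamma(a,a')\equiv\langle\sin\theta(a)\sin\theta(a')\rangle+\mathbb E\,\Psi_a\Psi_{a'}=0\quad\text{for disjoint }a,a'.\tag{5.1}$$

Now consider single loops with $\gamma\ne\bar\gamma$, taking one orientation of each. Put $n_\gamma=\nu_\gamma-\nu_{\bar\gamma}$ and $M_\gamma=\nu_\gamma+\nu_{\bar\gamma}$. Then $\Psi_\gamma=R_\gamma n_\gamma/2Nc_\gamma$, and

$$\Gamma(\gamma,\gamma')=\frac{\mathbb E\big[\delta_{\gamma\gamma'}R_{2\gamma}M_\gamma+(R_\gamma R_{\gamma'}-R_{\gamma+\gamma'})\,n_\gamma n_{\gamma'}\big]}{4N^2c_\gamma c_{\gamma'}} .$$

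The difference $R_\gamma R_{\gamma'}-R_{\gamma+\gamma'}$ is $1/N$ times a polynomial in the $v_x/N$ with bounded coefficients. By Lemma 3 and (3.4), we have $R_{2\gamma}\to\lambda^{2|\gamma|}$, $M_\gamma/N\to2\bar c_\gamma$ and $n_\gamma/N\to0$ in all moments. For real coefficients $u_\gamma$ on loops of bounded length, it follows that

$$N\Big\langle\Big(\sum u_\gamma\sin\theta(\gamma)\Big)^2\Big\rangle+N\,\mathbb E\Big(\sum u_\gamma\Psi_\gamma\Big)^2=\sum\frac{u_\gamma^2}{2\bar c_\gamma}+o(1)\sum u_\gamma^2 .\tag{5.2}$$

In particular, for plaquette loops,

$$N\langle B(b)^2\rangle\le C|b|^2,\qquad \mathbb E\,n_p^2\le\mathbb E\,R_p^2n_p^2\le CN.\tag{5.3}$$

**Lemma 4.** *Let $a$ be a fixed collection of oriented plaquettes, and let $\Phi_a=\sin\theta(a)-\sum_{p\in a}\sin\theta_p$. Then $N\langle(\sum_xu_x\Phi_{a+x})^2\rangle\le o(1)\sum u_x^2$.*

*Proof.* Put $\tilde\Phi_a=\Psi_a-\sum_{p\in a}\Psi_p$. By (5.1), the expectation in question is at most $C(\langle\Phi_a^2\rangle+\mathbb E\,\tilde\Phi_a^2)\sum u_x^2$.

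We have $|\Phi_a|\le C\sum_{p\in a}|\theta_p|^3$. By (5.3) and Lemma 3, $\langle\theta_p^6\rangle\le C\varepsilon^4/N+Ce^{-cN}$ for every small $\varepsilon$.

Next, $\tilde\Phi_a$ is a polynomial in $\nu/N$, $v/N$ and $1/N$. It is odd under reversal of all the plaquettes, so it has the form $\sum_p(n_p/N)P_p$ with polynomials $P_p$. At the point $\nu_p/N=\nu_{\bar p}/N=c_\square$, $v_x/N=\lambda-1$, $1/N=0$, the linear terms of $\Psi_a$ and $\sum\Psi_p$ cancel, so the $P_p$ vanish. Lemma 3 and (5.3) then give $\mathbb E\,\tilde\Phi_a^2\le C\varepsilon^2/N+Ce^{-cN}$. ∎

### 5.2 Monopoles.

The components of $B$ along $s=d^*\chi$, with $\chi$ a 3-form, measure violations of the Bianchi identity. Taking $a$ in Lemma 4 to be the six faces of a cube gives

$$N\langle B(d^*\chi)^2\rangle\le o(1)|\chi|^2,\qquad d\ge3.\tag{5.4}$$

This is of no use as $k\to0$. In $d\ge4$ it can be strengthened.

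**Lemma 5.** *If $d\ge4$ and $s=d^*\chi$ with $\chi$ finitely supported, then $N\langle B(s)^2\rangle\le o(1)|s|^2$.*

Put $\bar M=2Nc_\square$ and $\Psi(s)=\sum s_p\Psi_p$. By (5.2) it suffices to show that $\mathbb E\Psi(s)^2\ge(1-o(1))|s|^2/\bar M$.

We do this by observing the plaquette fluxes $n_p$ through noise, as in stochastic localization [17]. After a sparse set of plaquettes is frozen, in the manner of [18], the remaining fluxes are exactly a Gaussian on a lattice.

*Step 1: decoupling the plaquettes.* Put $a_x=N+v_x-\sum_{p\ni x}(M_p+1)$. This number depends only on the loops which are not plaquettes. Given $\nu$, draw independently at each site a Dirichlet vector $(\tau_x,(\tau_{x,p})_{p\ni x})$ with parameters $(a_x,(M_p+1)_{p\ni x})$.

The normalization of the Dirichlet density cancels the factorial $(N+v_x-1)!$ in $w(v_x)$. Conditionally on $\tau$ and the other loops, $d^*n$ is fixed, and the plaquette variables have the product weight $\prod_pU_p(n_p,M_p)$, where

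$$U_p(n,M)=\frac{\zeta_p^M}{(M!)^4\,\big(\frac{M+n}2\big)!\,\big(\frac{M-n}2\big)!},\qquad \zeta_p=N^5\kappa^4\prod_{x\in p}\tau_{x,p}.$$

Define $f_p=s_p\lambda^{-4}\prod_{x\in p}(a_x-1)/(N\tau_x)$, which is fixed by this conditioning. Given $\nu$, the factors at different sites are independent, with mean $(N+v_x-1)/N$ and relative variance $O(1/N)$. Using (5.3), we get

$$\mathbb E|f-s|^2=o(1)|s|^2,\qquad \mathbb E(f,n)^2=\bar M^2\,\mathbb E\Psi(s)^2+O(1)|s|^2 .$$

It remains to prove that

$$\mathbb E(f,n)^2\ge(1-o(1))\,\bar M|s|^2.\tag{5.5}$$

*Step 2: a noisy observation.* Let $t=\eta\bar M$, where $\eta=\eta(d,\kappa)$ is a small constant chosen below. Let $\varepsilon$ be small. In Steps 2 and 3 the constants $C$ do not depend on $\varepsilon$.

Observe $y_p=n_p+\xi_p$ and $M^0_p=M_p-2j_p$, with independent noises:

- The density $\psi$ of $\xi_p$ is a mixture of a centred Gaussian, of weight $1-\varepsilon$, and a centred two-sided exponential, of weight $\varepsilon$. Both have variance $t$.
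- The integer $j_p$ has $P(0)=1-\varepsilon$ and $P(j)=\varepsilon2^{-j}$ for $j\ge1$.

Given the observations, the weight of a plaquette is

$$\tilde U_p(n,M)=U_p(n,M)\,\psi(y_p-n)\,P\big(\tfrac{M-M^0_p}2\big).$$

Call $p$ *admissible* if $|y_p|\le\varepsilon\bar M$, $|M_p^0-\bar M|\le\varepsilon\bar M$ and $\zeta_p\ge c_0N^5$, where $c_0=(\kappa c_\square/\lambda)^4$. For such $p$ we drop the index and put $l(n)=\log U(n,M^0)$, extended to real $n$ by the Gamma function. Stirling's formula gives $|\bar Ml''(n)+1|\le2\varepsilon$ for $|n|\le2\varepsilon\bar M$. Define the Gaussian

$$G(n)=\frac{(1-\varepsilon)^2}{\sqrt{2\pi t}}\exp\Big[l(y)+l'(y)(n-y)-\frac{(n-y)^2}{2t'}\Big],\qquad \frac1{t'}=\frac1t+\frac{1+2\varepsilon}{\bar M}.$$

We claim that for large $N$ and all $n\equiv M^0$ mod 2,

$$G(n)\le\tilde U\big(n,\max(M^0,|n|)\big).\tag{5.6}$$

For $|n|\le2\varepsilon\bar M$ this is Taylor's theorem. Otherwise $|n-y|\ge|n|/2>\varepsilon\bar M$, and $l'(y)(n-y)\le2(n-y)^2/\bar M$. There are two cases.

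- If $|n|\le M^0$, Stirling's formula gives $U(n,M^0)\ge e^{l(y)-Cn^2/\bar M}$.
- If $|n|>M^0$, then $U(n,|n|)/U(M^0,M^0)\ge(c_0N^5/|n|^5)^{|n|-M^0}\ge e^{-Cn^2/\bar M}$. In addition $P\ge\varepsilon e^{-Cn^2/\bar M}$.

Combining these with the exponential part of $\psi$, in both cases

$$\log\tilde U\ge l(y)-C\frac{(n-y)^2}{\bar M}-\sqrt{2/t}\,|n-y|+2\log\varepsilon-\tfrac12\log2t .$$

Choose $\eta$ with $1/2\eta\ge C+3$. Then (5.6) follows for large $N$.

*Step 3: freezing.* If $p$ is admissible and $M_p=\max(M^0_p,|n_p|)$, declare it active with probability $G_p(n_p)/\tilde U_p(n_p,M_p)$, independently for each plaquette. Let $D$ be the set of plaquettes which are not active.

Let $\mathcal G$ consist of $\tau$, the other loops, the observations, the set $D$, and the values of $(n_p,M_p)$ on $D$. Given $\mathcal G$, the active fluxes have weight $\prod G_p(n_p)$. This is a shifted Gaussian of parameter $t'$ on a coset of the lattice of even 2-forms $n$ with $d^*n=0$ and $n|_D=0$.

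Suppose that $|n_p|\le\varepsilon\bar M/2$, $|M_p-\bar M|\le\varepsilon\bar M/2$ and $\zeta_p\ge c_0N^5$. Given $\nu$ and $\tau$, the plaquette $p$ is then active with probability at least

$$(1-\varepsilon)^2\int_{|\xi|\le\varepsilon\bar M/2}\frac{d\xi}{\sqrt{2\pi t}}\,e^{-\xi^2/2t-2\varepsilon\xi^2/\bar M}\ge1-C\varepsilon ,$$

independently of the others.

The failure of these three conditions is rare. For the first two this is Lemma 3. For the third, when $v_x$ and $M_p$ are typical, $\tau_{x,p}$ is a Beta variable which is exponentially concentrated near $2c_\square/\lambda$. These variables are conditionally independent between sites. Hence $\mathbb P(X\subset D)\le(C\varepsilon)^{|X|}$ for every set $X$ of plaquettes.

Appendix C now applies, after rescaling $n$ by 2. By (C.1), and by (C.2) applied to $f-s$,

$$\mathbb E\,{\rm Var}\big((f,n)\,|\,\mathcal G\big)\ge(1-\delta)\,t'|s|^2,$$

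where $\delta\to0$ as $N\to\infty$ and then $\varepsilon\to0$.

*Step 4: removing the noise.* The conditional variance is at most the mean square error of any estimator. Using the estimator $(f,y)/(1+\eta)$, we get

$$(1-\delta)\,t'|s|^2\le\frac{\eta^2\,\mathbb E(f,n)^2+\eta\bar M\,\mathbb E|f|^2}{(1+\eta)^2}.$$

As $\varepsilon\to0$ we have $t'/\bar M\to\eta/(1+\eta)$. Since $\eta$ is fixed, solving for $\mathbb E(f,n)^2$ gives (5.5). This proves Lemma 5. ∎

### 5.3 The propagator.

Work in a limit state, and write $\|b\|^2=N\langle B(b)^2\rangle$. By (5.3) this seminorm extends continuously to $\ell^2$.

Let $\mathcal E$ be the closure of the exact 2-forms. Its orthogonal complement $\mathcal C$ is the closure of the forms $d^*\chi$. Since $\mathcal S\ge2c_\square$, every $b$ can be written as

$$b=\mathcal SF+s,\qquad F\in\mathcal E,\quad s\in\mathcal C,\quad |F|+|s|\le C|b|,$$

and then $Q(b)=(F,\mathcal SF)$.

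Let $\mathcal S_R$ be the part of $\mathcal S$ which comes from loops with $|\gamma|\le R$. Regarding $\sigma_\gamma$ as a collection of oriented plaquettes, we have

$$B(\mathcal S_RF)=\sum_{|\gamma|\le R}\bar c_\gamma\,(F,\sigma_\gamma)\,\big[\sin\theta(\gamma)-\Phi_{\sigma_\gamma}\big].$$

Apply (5.2) to the first term, with $u_\gamma=2\bar c_\gamma(F,\sigma_\gamma)$ for one orientation of each loop. Apply Lemma 4 to the second term. This gives $\|\mathcal S_RF\|^2\le Q(b)+o(1)|b|^2$. Since $\mathcal S_R\to\mathcal S$ in operator norm, the same bound holds for $\|\mathcal SF\|^2$.

It remains to bound $\|s\|$.

- In $d=2$ we have $s=0$.
- In $d\ge4$, Lemma 5 gives $\|s\|^2\le o(1)|b|^2$.
- In $d=3$, write $s=d^*\chi$ with $\chi=\Delta^{-1}d\,[\,b-(\mathcal S-\Pi)F\,]$. The symbol of $\mathcal S-\Pi$ is $O(k)$, so $|\chi|\le|\Delta^{-1}db|+C|b|$, and (5.4) applies.

Together with (4.1) and $Q(b)\le C|b|^2$, this proves the theorem. ∎

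## 6. The approach to the scale invariant point.

The theorem identifies the induced action at long distances as $\frac{N\Pi}4F_{\mu\nu}F^{\mu\nu}$, with a relative error that vanishes at large $N$. As $\kappa\to\kappa_c$ the mass $m$ tends to zero, and (2.3) gives

$$\Pi\sim\frac{\Gamma(2-d/2)}{3(4\pi)^{d/2}}\,m^{d-4}\quad(d=2,3),\qquad \Pi\sim\frac1{24\pi^2}\log\frac1m\quad(d=4).$$

For $d>4$, $\Pi$ has a finite limit set by the cutoff. For $d<4$ these are the coefficients found in [1]. For example, the action in $d=3$ is $NF_{\mu\nu}F^{\mu\nu}/96\pi m$.

The estimate (2.4) also covers momenta above $m$. In $d=3$, for $m,k\ll1$, the one-loop kernel replaces $\Pi$ by

$$\frac1{8\pi}\int_0^1\frac{(1-2x)^2\,dx}{\sqrt{m^2+x(1-x)k^2}} ,$$

which tends to $1/(16|k|)$ for $k\gg m$. The crossover described in [1], from a Maxwell term to a non-local scale invariant term, is thus a property of the finite $N$ theory once $N\ge N_0(m,\epsilon)$.

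The extra term in (2.4) for $d=3$ vanishes when $db=0$. The exact components therefore follow the one-loop law at all momenta. The remaining components are those in which Polyakov's screening [3] is expected to appear.

## 7. Concluding Remarks.

We have shown that a dynamically generated mass produces a Maxwell term at finite $N$. In $d\ge4$ the resulting photon is massless, although the bare gauge coupling is infinite. The confinement expected at strong coupling does not occur in this model once $N$ is large.

The result has limits. The threshold $N_0$ is not explicit, and it depends on $m$. It is presumably large: the induced coupling of the elementary plaquette loop is only $2N(2d+m^2)^{-4}$, so there is no conflict with the short gauge correlations reported for $N\le100$ in [7]. The coupling is determined within a window that shrinks as $N$ grows, and we have not shown that the remainder in (2.5) has a scaling limit at fixed $N$. The lattice cutoff is kept throughout.

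We have not treated the critical point itself at finite $N$, nor the $\phi^6$ models of [1], in which the mass comes from spontaneous breaking of scale invariance.

# Appendices

## A. The one-loop coefficient.

The matrix $\hat{\mathcal S}(0)$ is the second moment of the projected areas of the loops. By hypercubic symmetry it is a multiple $\Pi$ of the identity. Exponential decay of the kernel gives $\hat{\mathcal S}(k)=\Pi+O(k)$.

Put $G=(m^2+\hat q^2)^{-1}$. Expanding the determinant in (2.2) to second order gives the kernel of $S$:

$$\Pi_{\mu\nu}(k)=\int_q\Big[2\delta_{\mu\nu}\cos q_\mu\,G(q)-4\sin q_\mu\sin q_\nu\,G(q+\tfrac k2)\,G(q-\tfrac k2)\Big].$$

For $k$ along the first axis, the coefficient of $k^2$ in $\Pi_{22}$ is

$$\Pi=\int_q\sin^2q_2\,\big(2\cos q_1\,G^3-4\sin^2q_1\,G^4\big).$$

Integrating by parts in $q_1$ turns this into $\frac43\int_q\cos q_1\sin^2q_2\,G^3$. A second integration by parts, in $q_2$, gives (2.3).

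## B. Inequalities for plane rotors.

We use Ginibre's duplication. Facts (R3) and (R2) are due to Ginibre and to Messager, Miracle-Solé and Pfister [13]. The argument for (R1) is the rotor version of that in [15].

Put $J_e=2\kappa r_xr_y$. In two copies of the model substitute $\varphi=\alpha+\beta$ and $\varphi'=\alpha-\beta$, which preserves the Haar measure. For 1-forms $a$ and $a'$,

$$Z_{\rm rot}(a+a')\,Z_{\rm rot}(a-a')=\int d\alpha\,d\beta\,\exp\sum_e2J_e\cos(d\alpha+a)_e\cos(d\beta+a')_e .$$

Expanding the exponential shows that this is a positive semi-definite kernel in $(a,a')$. The Cauchy–Schwarz inequality for the kernel reads

$$Z_{\rm rot}(A)^2Z_{\rm rot}(A')^2\le Z_{\rm rot}(A+A')\,Z_{\rm rot}(A-A')\,Z_{\rm rot}(0)^2 .$$

Setting $A'=tg$ and expanding to order $t^2$ gives (R1).

Next take $a=a'=A/2$, and insert the factor

$$\cos(d\varphi')_e-\cos(d\varphi+A)_e=2\sin(d\alpha+\tfrac A2)_e\,\sin(d\beta+\tfrac A2)_e .$$

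The expansion is now a sum of squares. Hence $\partial_{J_e}\log[Z_{\rm rot}(A)/Z_{\rm rot}(0)]\le0$, which is (R2).

Inserting two such factors at $A=0$ shows that the $\cos(d\varphi)_e$ are positively correlated. Their means are also non-negative, and (R3) follows.

## C. Gaussians on a diluted lattice of closed surfaces.

We use the following theorem of Regev and Stephens-Davidowitz [15]. *For any Euclidean lattice, the covariance of a Gaussian weight restricted to a translate of the lattice is at least the covariance of the same centred weight on the lattice itself.*

Two consequences follow from the law of total variance. Conditioning on a coset shows that the centred covariance decreases on passing to a sublattice. Conditioning on an observation with Gaussian noise shows that it decreases when the quadratic form in the exponent increases.

Let $d\ge4$, and let $D$ be a random set of plaquettes with $\mathbb P(X\subset D)\le\delta^{|X|}$ for all $X$. Call a cube *blocked* if it has a face in $D$, and *free* otherwise. Let $\mathcal L$ be the lattice generated by the forms $d^*1_q$ with $q$ free, and let $V$ be its span. Write ${\rm Var}_{\mathcal L}(f)$ for the variance of $(f,n)$ with weight $e^{-|n|^2/2t}$ on $\mathcal L$. By the results just stated, this bounds from below the conditional variance in Step 3.

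We prove that for $s=d^*\chi$, as $\delta\to0$ and $t\to\infty$,

$$\mathbb E\,{\rm Var}_{\mathcal L}(s)\ge(1-o(1))\,t\,|s|^2 .\tag{C.1}$$

Poisson summation gives, for $f\in V$,

$${\rm Var}_{\mathcal L}(f)=t|f|^2-4\pi^2t^2\,{\rm Var}_{\mathcal L^*}(f).$$

Here $\mathcal L^*=\{u\in V:(du)_q\in\mathbb Z\text{ for all free }q\}$ carries the weight $e^{-2\pi^2t|u|^2}$. Projecting onto $V$, we find for every $f$ that

$${\rm Var}_{\mathcal L}(f)\le t|f|^2.\tag{C.2}$$

**Local potentials.** Call two cubes adjacent if they lie in a common 4-cell. If a closed 3-form is supported in a set of cubes, its restriction to each connected component of that set is closed.

Let $\omega$ be closed and supported on a connected set $K$ with $|K|<L/C$. Since $d>3$, the Poincaré lemma with compact supports gives $\omega=d\sigma$. The form $\sigma$ is supported within distance $C|K|$ of $K$, and $\|\sigma\|_\infty\le C^{|K|}\|\omega\|_\infty$. Hence

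$$|(\chi,\omega)|\le C^{|K|}\,\|\omega\|_\infty\,a_K,\qquad a_K^2=\sum_{{\rm dist}(p,K)\le C|K|}s_p^2 .\tag{C.3}$$

This is the step which fails in $d=3$. For larger $K$, (C.3) holds trivially with $a_K=|\chi|+|s|$. Such sets drop out of the sums below as $L\to\infty$.

At most $C^j$ connected sets of $j$ cubes contain a given cube. Any $j$ given cubes are all blocked with probability at most $\delta_1^j$, where $\delta_1\to0$ as $\delta\to0$.

**Avoiding the blocked cubes.** Let $e$ be the orthogonal projection of $\chi$ onto the closed 3-forms supported on blocked cubes. On a blocked component $K$ we have $|e_K|^2=(\chi,e_K)$, so (C.3) gives $|e_K|\le C^{|K|}a_K$. Summing over $K$, we get $\mathbb E|e|^2\le C\delta_1|s|^2$.

Put $s'=d^*(\chi-e)$. If $u\perp V$, then $du$ is closed and supported on blocked cubes, so $(s',u)=0$. Thus $s'\in V$, and $\mathbb E|s-s'|^2\le C\delta_1|s|^2$.

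**The monopole gas.** For $u\in\mathcal L^*$, let $\mu$ be the restriction of $du$ to the free cubes. It determines $u$, and $|\mu|^2\le4d\,|u|^2$. As in [8], we keep only this self-energy.

By the two monotonicity properties, ${\rm Var}_{\mathcal L^*}(s')$ is at most the variance of $(\chi-e,\omega)$ in the following ensemble. The variable $\mu$ is any integer form on the free cubes which has a closed real extension $\omega$, and its weight is $e^{-\pi^2t|\mu|^2/2d}$. By the definition of $e$, the value $(\chi-e,\omega)$ does not depend on the extension.

Split the union of ${\rm supp}\,\mu$ and the blocked cubes into components $K$. Each $\mu_K$ has a closed extension supported on $K$. It can therefore be reversed or deleted within the ensemble. Reversal shows that different components are uncorrelated. Deletion shows that, given $D$, a specified $\mu_K$ occurs with probability at most $e^{-\pi^2t|\mu_K|^2/2d}$.

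The equations $d\omega=0$ have coefficients $0,\pm1$, with eight terms each. By Cramer's rule and Hadamard's inequality, the extension can be chosen with $\|\omega_K\|_\infty\le C^{|K|}\|\mu_K\|_\infty$. Together with (C.3) and the bound on $e$, this gives

$$|(\chi-e,\omega_K)|\le C^{|K|}\,\|\mu_K\|_\infty\,a_K .$$

Every cube of $K$ is either blocked or carries a non-zero $\mu$. Only components with $\mu_K\neq0$ contribute. Therefore

$$\mathbb E\,{\rm Var}_{\mathcal L^*}(s')\le\sum_KC^{|K|}a_K^2\big[(\delta_1+e^{-ct})^{|K|}-\delta_1^{|K|}\big]\le Ce^{-ct}|s|^2 .$$

Insert this into the Poisson formula for $s'$, and apply (C.2) to $s-s'$. This proves (C.1).
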